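\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition} \newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition} \newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fo}{\mathfrak{o}} \newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}} \newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}} \newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}} \newcommand{\fh}{\mathfrak{h}}
\newcommand{\be}{\mathbf{e}} \newcommand{\bv}{\mathbf{v}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\operatorname{ord}} \newcommand{\ch}{\operatorname{ch}}
\newcommand{\tp}{{}^t\!}

\title[Multiplier systems and forms of weight $1/2$]
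{On multiplier systems and modular forms of weight $1/2$
for Hilbert--Siegel paramodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fo$ be the ring of integers of a totally real field. Noguchi determined when $\SL_2(\fo)$ has a multiplier system of half-integral weight, and when it has a theta function. We answer both questions for the automorphism group of an arbitrary symplectic $\fo$-lattice of arbitrary rank. In the weights concerned we determine the dimension of the whole space of modular forms, for each multiplier system. The existence criterion comes from an explicit basis of theta functions, which we construct in every degree for every group defined by ideal conditions on the matrix entries.
\end{abstract}

\maketitle

\section{Introduction}
Write $e(z)=\exp(2\pi\sqrt{-1}z)$ and $Z[x]=\tp xZx$. Let $\chi_4$ and $\chi_{12}$ be the real primitive characters of conductors 4 and 12. The series
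\[
2\eta(z)=\sum_{x\in\Z}\chi_{12}(x)e(x^2z/24),\qquad
2\eta^3(z)=\sum_{x\in\Z}x\chi_4(x)e(x^2z/8)
\]
have two relatives of degree 2. Gritsenko and Nikulin \cite{GN} showed that
\begin{equation}\label{GN}
\sum_{x,y\in\Z}\chi_4(xy)\,e\Big(\tfrac18Z\big[\tbinom{x}{2y}\big]\Big),\qquad
\sum_{x,y\in\Z}\chi_{12}(xy)\,e\Big(\tfrac1{24}Z\big[\tbinom{x}{6y}\big]\Big)
\end{equation}
are modular forms of weight $1/2$, with multiplier systems, for the paramodular groups of levels 4 and 36. One may ask for the complete list of such forms, in every degree, for every polarization and over every totally real field $F$.

For $\SL_2(\fo)$, after work of Gundlach \cite{Gu} and others, Noguchi \cite{No} proved that a multiplier system of half-integral weight exists exactly when 2 splits completely in $F$. He then classified the theta functions of weight $w\in\{1/2,3/2\}^{[F:\Q]}$ by a condition in the narrow class group. Boylan \cite{Bo} obtained a closely related classification of singular Jacobi forms over $F$. The characters of paramodular groups over $\Q$ were studied in \cite{GH,DM}.

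In degree 1, Serre and Stark \cite{SS} found a basis of the forms of weight $1/2$ on $\Gamma_0(4N)$ with Dirichlet character. Achimescu and Saha \cite{AS} extended it to fields of narrow class number one, with restrictions on the level and the character. That theta functions span when no level is fixed is due to \cite{GP,Sh2} in degree 1. In higher degree it belongs to the theory of singular forms \cite{Fr,Ho,Li}.

In this paper we give the complete list. Let $n=[F:\Q]$, let $\fd$ be the different, and regard $F$ as a subring of $\R^n$, writing $x=(x_\nu)_\nu$. Fix $g\ge1$ and put $I=\{\pm1,\dots,\pm g\}$. Let $G=\Sp_{2g}$ be defined by a symplectic basis $(\be_j)_{j\in I}$ with $\langle\be_i,\be_{-i}\rangle=1$ for $i>0$. The letter $i$ always denotes a positive index. By \cite{Sh1}, every symplectic $\fo$-lattice of rank $2g$ is isometric to a lattice
\[
L=\bigoplus_{i=1}^g(\fo\be_i\oplus\fb_i\be_{-i}),\qquad
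\ft_i:=\fb_{i+1}\fb_i^{-1}\subset\fo\quad(1\le i<g),
\]
with fractional ideals $\fb_i$. Its stabilizer $\Sp(L)\subset G(F)$ is the paramodular group.

More generally, a \emph{level} is a symmetric matrix $\fn=(\fn_{jk})_{j,k\in I}$ of fractional ideals with $\fn_{j,-j}=\fo$ and $\fn_{jl}\fn_{-l,k}\subset\fn_{jk}$. It defines a group
\[
\Gamma(\fn)=\{\gamma\in G(F)\mid\gamma_{j,-k}\in\fn_{jk}\text{ for all }j,k\in I\}.
\]
The common stabilizer of finitely many lattices $\bigoplus_j\fa_j\be_j$ is such a group. Examples are $\Sp(L)$ and the Siegel, Klingen and Borel congruence subgroups of any level.

Let $\fh_g$ be the Siegel upper half space. For $\Gamma\subset G(F)$, let $\tilde\Gamma$ be the group of pairs $(\gamma,J)$, where $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma$ and $J$ is a holomorphic square root of $\prod_\nu\det(C_\nu Z_\nu+D_\nu)$ on $\fh_g^n$. A \emph{multiplier system} (always of half-integral weight) is a character $\bv$ of $\tilde\Gamma$ with $\bv(1,-1)=-1$. If $n=g=1$ we require $\bv$ to be of congruence type (see Section \ref{system}). This is no restriction for $\Sp(L)$.

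\begin{thm}\label{T1}
The group $\Sp(L)$ has a multiplier system if and only if 2 splits completely in $F$ and 4 divides each of $\ft_1,\dots,\ft_{g-1}$.
\end{thm}

For $w\in\{1/2,3/2\}^n$, put $S_\infty=\{\nu\mid w_\nu=3/2\}$. For $f:\fh_g^n\to\bigotimes_{\nu\in S_\infty}\C^g$, set
\[
(f|(\gamma,J))(Z)=J(Z)^{-1}\Big(\bigotimes_{\nu\in S_\infty}(C_\nu Z_\nu+D_\nu)^{-1}\Big)f(\gamma Z).
\]
Thus $w_\nu=3/2$ stands for $\det^{1/2}$ times the standard representation. For $g=1$ these are the weights of \cite{No}. Let $M_w(\Gamma,\bv)$ be the space of holomorphic $f$ with $f|\gamma=\bv(\gamma)f$ for all $\gamma\in\tilde\Gamma$, holomorphic at the cusps if $n=g=1$.

Let $F_+^\times$ be the group of totally positive elements, and $S(\A_f^g)$ the Schwartz space over the finite adeles. Put $e(y)=\prod_\nu e(y_\nu)$ for $y\in\C^n$. For $\beta\in F_+^\times$ and $\phi\in S(\A_f^g)$, define
\[
\theta_{\beta,\phi}(Z)=\sum_{x\in F^g}\phi(x)\,x^w\,e(\beta Z[x]),\qquad
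x^w=\bigotimes_{\nu\in S_\infty}x_\nu .
\]
Let $\Theta_w(\Gamma,\bv)$ be the intersection of $M_w(\Gamma,\bv)$ with the span of these series.

In Definition \ref{adm} we attach to a finite place $v$, a level $\fn$ and an integer $\delta$ a finite set of \emph{admissible pairs} $(m,\chi)$. Here $m\in\Z^I$ satisfies explicit linear inequalities and $\chi=(\chi_i)$ is a character of $(\fo_v^\times)^g$. Each pair gives an explicit function $\phi_{m,\chi}\in S(F_v^g)$. Fix representatives $\beta$ of $F_+^\times/F^{\times2}$. Let $\mathbf G_w(\fn)$ be the set of pairs $(\beta,\prod_{v<\infty}\phi_{m_v,\chi_v})$ such that each $(m_v,\chi_v)$ is admissible for $\delta=\ord_v(\beta\fd)$ and
\[
\prod_{v<\infty}\prod_{i=1}^g\chi_{v,i}(-1)=(-1)^{|S_\infty|}.
\]

\begin{thm}\label{T2}
Let $F$, $g$, $\fn$ and $w$ be arbitrary, and put $\Gamma=\Gamma(\fn)$.
\begin{itemize}
\item[(1)] Each $\theta_{\beta,\phi}$ with $(\beta,\phi)\in\mathbf G_w(\fn)$ is a nonzero modular form for $\Gamma$ with some multiplier system. Those with a given multiplier system $\bv$ form a basis of $\Theta_w(\Gamma,\bv)$.
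\item[(2)] We have $M_w(\Gamma,\bv)=\Theta_w(\Gamma,\bv)$ for every $\bv$, except possibly when $g=1$ and $w=(3/2,\dots,3/2)$.
\end{itemize}
\end{thm}

For paramodular groups this takes a closed form. Let $S_2$ be the set of places above 2, and $T_3$ the set of places whose residue field has 3 elements. Let $\Cl$ and $\Cl^+$ be the class group and the narrow class group. For a set $\Sigma$ of finite places, put
\[
h_\Sigma=|\Cl/\Cl^2\langle\fp_v:v\in\Sigma\rangle|,\qquad
h^+_\Sigma=|\Cl^+/\Cl^{+2}\langle\fp_v:v\in\Sigma\rangle|.
\]
For $S\subset T_3$ and $v\in T_3$, put
\[
\fp_S=\prod_{u\in S}\fp_u,\qquad
J_v(S)=\{i\mid\ord_v(\fb_i\fb_1^{-1}\fp_S)\text{ is odd}\},
\]
and let $\Sigma(S)=S_2\cup\{v\in T_3\mid J_v(S)\ne\emptyset\}$. We call $S$ \emph{good} if
\begin{itemize}
\item[(a)] the class of $\fd\fb_1\fp_S$ is a square in $\Cl^+$;
\item[(b)] for each $v\in T_3$, the integers $\ord_v\fb_i$ $(i\in J_v(S))$ are distinct;
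\item[(c)] $ng+\sum_{v\in T_3}|J_v(S)|+|S_\infty|$ is even.
\end{itemize}

\begin{thm}\label{T3}
We have $\Theta_w(\Sp(L),\bv)\ne0$ for some $\bv$ if and only if the following three conditions hold: 2 splits completely in $F$; each $\ft_i$ is divisible by 4 and has even order at all places outside $T_3$; a good subset of $T_3$ exists. In that case
\[
\sum_{\bv}\dim\Theta_w(\Sp(L),\bv)=|\Cl^+/\Cl^{+2}|\cdot|\{S\subset T_3\mid S\text{ is good}\}|.
\]
Each $\bv$ which contributes to this sum determines a good set $S$, and
\[
\dim\Theta_w(\Sp(L),\bv)=h_{\Sigma(S)}.
\]
\end{thm}

For $g=1$ and $\fb_1=\fo$, the criterion and the total count are those of \cite{No}. By Theorem \ref{T2}, we may replace $\Theta_w$ by $M_w$ in Theorem \ref{T3} outside one exceptional case. For $\Sp(L)$ that case is treated, for all $\bv$, in Proposition \ref{shim}, which has the following consequence.

\begin{thm}\label{T4}
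Let $g=1$ and $w=(3/2,\dots,3/2)$. Suppose that $\Theta_w(\Sp(L),\bv)\ne0$, and let $\Sigma=\Sigma(S)$ be as in Theorem \ref{T3}. Then
\[
\dim M_w(\Sp(L),\bv)=t_\Sigma-h_\Sigma^++h_\Sigma,
\]
where $t_\Sigma$ is the number of conjugacy classes of maximal orders in the totally definite quaternion algebra over $F$ whose set of finite ramified places is $\Sigma$.
\end{thm}

For groups $\Gamma(\fn)$ that are not paramodular, we do not give an analogue of Theorem \ref{T1}, and in the exceptional case we determine only $\Theta_w$.

Our passage from local characters to theta functions follows \cite{No}. The main new steps are two local results in Section \ref{local}: Proposition \ref{basis} finds all eigenvectors of the local groups in the Weil representation, and Proposition \ref{char} constructs genuine characters even where no eigenvector exists. Section \ref{system} contains the proof of Theorem \ref{T1}, and Section \ref{main} those of Theorems \ref{T2}--\ref{T4}. Examples are in Section \ref{ex}.

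\section{Local theory, eigenvectors and genuine characters}\label{local}
In this section $F$ is a finite extension of $\Q_p$, with ring of integers $\fo$, maximal ideal $\fp=\varpi\fo$ and residue field of order $q$. We fix a level $\fn_{jk}=\fp^{N_{jk}}$. Let $R$ be the ring of matrices with $\gamma_{j,-k}\in\fp^{N_{jk}}$, and put $K=G(F)\cap R$. This is a group, because $(\gamma^{-1})_{j,-k}=\pm\gamma_{k,-j}$. A tilde denotes the inverse image in the metaplectic double cover. A character is \emph{genuine} if it is nontrivial on the kernel $\{\pm1\}$ of the cover.

For $j\ne\pm k$ and $b\in F$, define root elements by
\[
u_{jk}(b)y=y+b\langle\be_j,y\rangle\be_k+b\langle\be_k,y\rangle\be_j,\qquad
u_{jj}(b)y=y+b\langle\be_j,y\rangle\be_j.
\]
For $j\ne-k$ we have $u_{jk}(b)\in K$ exactly when $b\in\fp^{N_{jk}}$. Each homomorphism $u_{jk}:F\to G(F)$ lifts uniquely to the cover, and the lift is denoted by the same symbol.

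\begin{lem}\label{gen}
The group $K$ is generated by the diagonal torus $(\fo^\times)^g$ and the groups $u_{jk}(\fp^{N_{jk}})$. For $r\ge1$, the group $K\cap(1+\fp^rR)$ is generated by $(1+\fp^r)^g$ and the groups $u_{jk}(\fp^{N_{jk}+r})$.
\end{lem}

\begin{proof}
Let $\gamma\in K$. All terms of $\sum_j(\gamma^{-1})_{1j}\gamma_{j1}=1$ are integral, so one of them is a unit. If $\gamma_{11}$ is not a unit, such a term has $j\ne1$, and left multiplication by $u_{1,-j}((\gamma^{-1})_{1j})$ makes $\gamma_{11}$ a unit.

Multiplying on the left by elements $u_{j,-1}(b)$ $(j\ne\pm1)$, then $u_{-1,-1}(b)$, then a torus element, we reach $\gamma\be_1=\be_1$. Now $\gamma_{-1,-1}=1$. The elements $u_{j1}(b)$ $(j\neq\pm1)$ and $u_{11}(b)$ fix $\be_1$, and with them we also reach $\gamma\be_{-1}=\be_{-1}$. Induction on $g$ proves the first assertion. If $\gamma\in1+\fp^rR$, the first step is not needed and all elements used lie in $1+\fp^rR$.
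\end{proof}

Let $\psi$ be an additive character of order $\delta$, so that $\fp^{-\delta}$ is the largest ideal in its kernel. Put $\psi_a(x)=\psi(ax)$. We recall the Weil representation $\omega_\psi$ on $S(F^g)$ \cite{We}. A lift of $t\in(\fo^\times)^g$ acts by a constant multiple of $\phi(x)\mapsto\phi(tx)$. If $t$ is a square, one lift has constant 1 for every $\psi$.

Let $\sigma\subset I$ contain exactly one of $\pm i$ for each $i$. Let $\phi^\sigma$ be the Fourier transform of $\phi$, with kernel $\psi(2x_ix_{-i})$, in those variables $x_i$ for which $-i\in\sigma$. It is a function of $(x_j)_{j\in\sigma}$. For $j,k\in\sigma$ we have
\begin{equation}\label{weil}
(\omega_\psi(u_{jk}(b))\phi)^\sigma=\psi(\pm bQ_{jk})\,\phi^\sigma,\qquad
Q_{jk}=\begin{cases}2x_jx_k&j\ne k,\\x_j^2&j=k,\end{cases}
\end{equation}
with a sign independent of $b$ and $\phi$.

Put $\epsilon=\ord2$ and $M=\min_{u\in\fo^\times}\ord(u^2-1)$. By \cite[Lemma 1]{No}, $M=0$ if $q\ge4$, $M=1$ if $q=3$, $M=2$ if $q=2$ and $F\ne\Q_2$, and $M=3$ if $F=\Q_2$. Set
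\[
(\epsilon_{jj},M_{jj})=(0,M),\qquad
(\epsilon_{jk},M_{jk})=\big(\epsilon,\ \min_{u\in\fo^\times}\ord(u-1)\big)\quad(j\ne\pm k).
\]
The last minimum is 1 if $q=2$ and 0 otherwise. Let $c(\chi_i)$ be the conductor exponent of a character $\chi_i$ of $\fo^\times$, and let $\ch$ denote a characteristic function.

\begin{dfn}\label{adm}
For $m\in\Z^I$, put
\[
d_{jk}=\delta+\epsilon_{jk}+N_{jk}+m_j+m_k\quad(j\ne-k),\qquad
c_i=-\delta-\epsilon-m_i-m_{-i},
\]
and $P(m)=\{j\in I\mid d_{jk}<0\text{ for some }k\ne-j\}$. Let $\chi=(\chi_i)$ be a character of $(\fo^\times)^g$. The pair $(m,\chi)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $d_{jk}\ge-M_{jk}$ for all $j\ne-k$;
\item[(A2)] $c_i=c(\chi_i)$ if $\chi_i\ne1$, and $c_i=|P(m)\cap\{\pm i\}|\le1$ if $\chi_i=1$.
\end{itemize}
We then put $\phi_{m,\chi}(x)=\prod_if_i(\varpi^{-m_i}x_i)$, where
\[
f_i=\begin{cases}
\chi_i\cdot\ch\fo^\times&\text{if }\chi_i\ne1\text{ or }i\in P(m),\\
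\ch\fo-q\ch\fp&\text{if }\chi_i=1\text{ and }-i\in P(m),\\
\ch\fo&\text{otherwise.}
\end{cases}
\]
\end{dfn}

There are finitely many admissible pairs, since (A1) bounds each $m_j$ from below and $c_i\ge0$.

\begin{prop}\label{basis}
Each $\phi_{m,\chi}$ is an eigenvector of $\tilde K$ in $\omega_\psi$. The $\phi_{m,\chi}$ with a given eigencharacter form a basis of its eigenspace.
\end{prop}

\begin{proof}
\emph{Step 1: Laurent polynomials.} Fix $\chi$, and let $S_\chi$ be the space of $\phi$ with $\phi(tx)=\chi(t)\phi(x)$ for $t\in(\fo^\times)^g$. Put $b_i=\ch\fo$ if $\chi_i=1$, and $b_i=\chi_i\cdot\ch\fo^\times$ otherwise. The functions $X^a=\prod_ib_i(\varpi^{-a_i}x_i)$, $a\in\Z^g$, form a basis of $S_\chi$. We use it to identify $S_\chi$ with the ring $\C[X_1^{\pm1},\dots,X_g^{\pm1}]$. Put
\[
\ell_i(a)=a_i,\qquad\ell_{-i}(a)=-\delta-\epsilon-c(\chi_i)-a_i.
\]
The Fourier transform of $b_i(\varpi^{-a_i}x_i)$ is $q^{-a_i}\bar b_i(\varpi^{-\ell_{-i}(a)}x_{-i})$ times a nonzero constant independent of $a$. Define
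\[
D_i=1-X_i,\quad D_{-i}=1-q^{-1}X_i^{-1}\quad\text{if }\chi_i=1,\qquad
D_{\pm i}=1\quad\text{if }\chi_i\ne1.
\]
For $j\in\sigma$, the function $(D_jX^a)^\sigma$ is supported on $\ord x_j=\ell_j(a)$. Moreover $\phi^\sigma$ vanishes on $x_j=0$ if and only if $D_j$ divides $\phi$.

Put $D_{jj}=D_j$, and $D_{jk}=D_jD_k$ for $j\ne k$. For $j,k\in\sigma$ and $\kappa\in\Z$ we claim the following.
\begin{itemize}
\item[(i)] We have $\ord x_jx_k\ge\kappa$ on the support of $\phi^\sigma$ if and only if $\ell_j+\ell_k\ge\kappa$ on all exponents of $\phi$.
\item[(ii)] We have $\ord x_jx_k=\kappa$ on the support of $\phi^\sigma$ if and only if $D_{jk}$ divides $\phi$ and $\ell_j+\ell_k=\kappa$ on all exponents of $\phi/D_{jk}$.
\end{itemize}
The ``if'' parts are clear. For the converse in (i), take an exponent $a$ of $\phi$ which minimizes $\ell_j+\ell_k$ and, subject to this, minimizes $\sum_{l\in\sigma}\ell_l$. Only $X^a$ contributes to the value of $\phi^\sigma$ at $(\varpi^{\ell_l(a)})_{l\in\sigma}$, so this point is in the support. For the converse in (ii), $\phi^\sigma$ vanishes on $x_jx_k=0$, so $D_{jk}$ divides $\phi$. Group the terms of $\phi/D_{jk}$ by the value of $(\ell_j,\ell_k)$. This writes $\phi^\sigma$ as a sum of nonzero functions with disjoint supports, and (ii) follows.

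\emph{Step 2: the functions $\phi_{m,\chi}$.} Let $P\subset I$ contain at most one of $\pm i$ whenever $\chi_i=1$, and put $D_P=\prod_{j\in P}D_j$. For $a\in\Z^g$ put
\begin{equation}\label{ma}
m_j=\begin{cases}\ell_j(a)-1&\text{if }\chi_{|j|}=1\text{ and }-j\in P,\\
\ell_j(a)&\text{otherwise.}\end{cases}
\end{equation}
The function $(D_PX^a)^\sigma$ is a product of functions of one variable. On its support the minimum of $\ord x_j$ is $m_j$, and $\ord x_j$ is constant if $j\in P$. The minimum of $\ord Q_{jk}$ is therefore $d_{jk}-\delta-N_{jk}$. Condition (A2) says precisely that $m$ arises from \eqref{ma} with $P=P(m)$. In that case $\phi_{m,\chi}$ is a nonzero multiple of $D_PX^a$.

By Lemma \ref{gen} and \eqref{weil}, a nonzero $\phi$ is an eigenvector if and only if it lies in some $S_\chi$ and, for all $j\ne-k$,
\begin{equation}\label{tau}
Q_{jk}\equiv\tau_{jk}\bmod\fp^{-\delta-N_{jk}}\quad\text{on the support of }\phi^\sigma\quad(\sigma\ni j,k)
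\end{equation}
for some classes $\tau_{jk}\in F/\fp^{-\delta-N_{jk}}$. The eigencharacter and the data $(\chi,\tau)$ determine each other.

Let $(m,\chi)$ be admissible. If $d_{jk}\ge0$, then $\phi_{m,\chi}$ satisfies \eqref{tau} with $\tau_{jk}=0$. If $d_{jk}<0$, then $j,k\in P(m)$. The values of $Q_{jk}$ on the support then form one orbit under $\fo^\times$ (under $\fo^{\times2}$ if $j=k$), and they are congruent by (A1). Hence $\phi_{m,\chi}$ is an eigenvector.

\emph{Step 3: completeness.} Let $E\ne0$ be an eigenspace, with data $(\chi,\tau)$. Put $P=\{j\mid\tau_{jk}\ne0\text{ for some }k\}$. The supports in \eqref{tau} are stable under $(\fo^\times)^g$. So $\tau_{jk}$ is fixed by $\fo^\times$ (by $\fo^{\times2}$ if $j=k$), which means
\begin{equation}\label{depth}
\ord\tau_{jk}\ge-\delta-N_{jk}-M_{jk}.
\end{equation}
Suppose $\tau_{jk}\ne0$. The values of $Q_{jk}$ of order $\ord\tau_{jk}$ form one orbit. It meets the class $\tau_{jk}$ since $E\neq0$, so it lies in that class. Thus for $\phi\in S_\chi$, condition \eqref{tau} is of type (ii) if $\tau_{jk}\ne0$. It is of type (i) if $\tau_{jk}=0$.

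The $D_j$ different from 1 are pairwise non-associate primes. Hence every $\phi\in E$ can be written $\phi=D_Ph$. Suppose that $\chi_i=1$ and that both $\pm i$ lie in $P$. Choose $k$ with $\tau_{ik}\ne0$, and $0\neq\phi\in E$. By (ii), $\phi/D_{ik}$ is homogeneous for a grading in which $X_i$ has nonzero degree. It is divisible by the inhomogeneous element $D_{-i}$, which is impossible. So $P$ is as in Step 2.

We show that $D_PX^a\in E$ for every exponent $a$ of $h$. The minimum of a linear form on the exponents of a product is the sum of its minima for the factors. So each condition of type (i) passes from $D_Ph$ to $D_PX^a$. For a condition of type (ii), the polynomial $D_P/D_{jk}$ involves neither $X_{|j|}$ nor $X_{|k|}$. The condition therefore says that $\ell_j+\ell_k=\kappa$ on the exponents of $h$, and it also passes to $D_PX^a$.

Hence the elements $D_PX^a$ lying in $E$ form a basis of $E$. For such an element define $m$ by \eqref{ma}. Then $d_{jk}<0$ exactly when $\tau_{jk}\ne0$, so $P(m)=P$ and (A2) holds. Condition (A1) follows from \eqref{depth}. Conversely, every $\phi_{m,\chi}\in E$ has $P(m)=P$, so these functions correspond bijectively, up to constants, to the basis elements.
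\end{proof}

For the rest of this section let $K=\Sp(L)$, where $L=\bigoplus_i(\fo\be_i\oplus\fp^{s_i}\be_{-i})$. Put $s_{-i}=s_i$. The conditions $\gamma L\subset L$ and $\gamma^{-1}L\subset L$ give
\begin{equation}\label{N}
N_{ii}=-s_i,\qquad N_{-i,-i}=s_i,\qquad 2N_{jk}=N_{jj}+N_{kk}+|s_j-s_k|.
\end{equation}

\begin{prop}\label{para}
Put $J=\{i\mid\delta+s_i\text{ is odd}\}$.
\begin{itemize}
\item[(1)] $\tilde K$ has an eigenvector in $\omega_\psi$ if and only if the $s_i$ $(i\in J)$ are distinct and one of the following holds: $q\ge5$ is odd and $J=\emptyset$; $q=3$; $F=\Q_2$ and $J=\{1,\dots,g\}$.
\item[(2)] The eigenvector is then unique up to a constant. It has parity $(-1)^{|J|}$ and equals
\[
\prod_{i\notin J}(\ch\fo)(\varpi^{(\delta-s_i)/2}x_i)\prod_{i\in J}f(\varpi^{(\delta-s_i+M)/2}x_i),
\]
where $f$ is the nontrivial character of $(\fo/2\fp)^\times$, extended by zero.
\item[(3)] Suppose that $\omega_\psi$ and $\omega_{\psi_a}$ both contain eigenvectors. The two eigencharacters agree if and only if $\ord a$ is even and, in case $J\ne\emptyset$, $a$ is a square.
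\end{itemize}
\end{prop}

\begin{proof}
By \eqref{N} we have $d_{jj}\equiv\delta+s_j\bmod2$ and
\begin{equation}\label{d}
d_{ii}+d_{-i,-i}=-2(\epsilon+c_i),\qquad
d_{jk}=\epsilon+\tfrac12(d_{jj}+d_{kk}+|s_j-s_k|)\quad(j\ne\pm k).
\end{equation}
Let $(m,\chi)$ be admissible. Then $\epsilon+c_i\le M$ by (A1). If $c_i=0$, then $\pm i\notin P(m)$, so $\epsilon=0$ and $d_{ii}=d_{-i,-i}=0$.

Suppose $c_i>0$, so that $q\le3$. If $\chi_i=1$, one of $d_{ii},d_{-i,-i}$ is nonnegative. The other is then at most $-2\epsilon-2<-M$, which is impossible. So $\chi_i\ne1$. For $q=3$ we get $c_i=1$. For $q=2$ we have $c_i\ge2$, which forces $F=\Q_2$ and $c_i=2$. In both cases $\chi_i=f$ and $d_{ii}=d_{-i,-i}=-M$.

Thus $c_i>0$ exactly for $i\in J$, the pair $(m,\chi)$ is determined, and one of the three alternatives in (1) holds. Under these alternatives, \eqref{d} shows that the pair so determined is admissible exactly when $|s_i-s_k|\ge2$ for all distinct $i,k\in J$. These differences are even, so (1) and (2) follow.

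For (3), recall that $\omega_{\psi_a}$ depends only on $aF^{\times2}$. The eigencharacter is nontrivial on $u_{ii}(\fp^{N_{ii}})$ exactly for $i\in J$. If $\ord a$ is odd, then $J$ is replaced by its complement and the characters differ. So let $a$ be a unit. If $J=\emptyset$, both characters are trivial on the root groups. These generate $K$, because $\SL_2(\fo)$ is generated by elementary matrices, so the characters agree. If $i\in J$, agreement on $u_{ii}(\fp^{N_{ii}})$ means $a\in1+\fp^M$, and then $a$ is a square.
\end{proof}

We shall use the following facts on $\SL_2(\fo)$ from \cite[Lemmas 3--6 and Proposition 1]{No}. After conjugation by $\GL_2(F)$ they apply to $\Sp(L)$ with $g=1$.
\begin{itemize}
\item[(N1)] Every genuine character is an eigencharacter in some $\omega_\psi$. In particular there is none if $p=2$ and $F\ne\Q_2$. For $F=\Q_2$, its value at $u_{11}(2^{N_{11}})$ is a primitive 8th root of unity.
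\item[(N2)] If $J\ne\emptyset$, the representation compactly induced from the eigencharacter is the odd part $\omega_\psi^-$, which is irreducible and supercuspidal.
\end{itemize}

For $g\ge2$ the first assertion of (N1) fails, as one sees by comparing Proposition \ref{para} with the next result.

\begin{prop}\label{char}
If $p$ is odd, then $\tilde K$ has a genuine character. If $p=2$, it has one if and only if $F=\Q_2$ and $|s_i-s_k|\ge2$ for all $1\le i<k\le g$.
\end{prop}

\begin{proof}
Let $p$ be odd. For large $r$, the lattice $\Lambda=\varpi^rL$ is a subgroup of the Heisenberg group normalized by $K$. Its fixed vectors in $S(F^g)$ form a genuine representation of $\tilde K$ of dimension $[\Lambda^\perp:\Lambda]^{1/2}$. This number is odd, so the determinant is a genuine character.

Let $p=2$, and let $\lambda$ be a genuine character. By (N1) we have $F=\Q_2$. For positive $i\ne k$, $b\in\fp^{N_{i,-k}}$ and $c\in\fp^{N_{kk}}$ we have
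\[
u_{i,-k}(b)\,u_{kk}(c)\,u_{i,-k}(b)^{-1}=u_{kk}(c)\,u_{ik}(\pm bc)\,u_{ii}(b^2c).
\]
This holds in $\tilde K$, as the cover splits uniquely over unipotent subgroups. The sign change of $\be_{\pm i}$ lies in $K$ and inverts $u_{ik}$, so $\lambda^2$ is trivial on $u_{ik}(\fp^{N_{ik}})$. Hence $\lambda(u_{ii}(2b^2c))=1$. By \eqref{N}, the order of $2b^2c$ can be $N_{ii}+|s_i-s_k|+1$. Now (N1) gives $|s_i-s_k|\ge2$.

Conversely, let $F=\Q_2$, and order the indices so that $s_{i+1}-s_i\ge2$ for all $i<g$. Divide $\{1,\dots,g\}$ into intervals $B$ by cutting wherever $s_{i+1}-s_i\ge3$. Then $L=\bigoplus_BL_B$, and $K'=\prod_B\Sp(L_B)$ is a subgroup of $K$. Within one interval the $s_i$ have the same parity. So Proposition \ref{para}, with an additive character depending on $B$, gives a genuine character for each factor. Their product is a genuine character $\lambda$ of $\tilde K'$. We extend it to $\tilde K$.

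Fix one $\psi$, with its set $J$. Define $m$ by
\[
d_{ii}=d_{-i,-i}=-3\quad(i\in J),\qquad d_{ii}=d_{-i,-i}=-2\quad(i\notin J).
\]
For $i\in J$, let $U_i=\C f(2^{-m_i}x_i)$. For $i\notin J$, let $U_i$ be the space of functions on $\fp^{m_i}/\fp^{m_i+1}$. Its Fourier transform is the space of functions on $\fp^{m_{-i}}/\fp^{m_{-i}+1}$. In this case, for $j=\pm i$ and $b\in\fp^{N_{jj}}$, the function $\psi(bx_j^2)$ on $\fp^{m_j}$ is periodic modulo $\fp^{m_j+1}$. So $U=\bigotimes_iU_i$ is stable under the torus and all $u_{jj}(\fp^{N_{jj}})$.

Let $j\ne\pm k$. By \eqref{d} we have $d_{jk}\ge0$, unless $|j|,|k|\in J$ and $|s_j-s_k|=2$. In that case $d_{jk}=-1$, and $u_{jk}(\fp^{N_{jk}})$ acts on $U$ by signs. Thus $U$ is a genuine representation of $\tilde K$, on which the root groups joining different intervals act trivially.

Let $\gamma_B$ and $R_B$ be the diagonal blocks of $\gamma$ and $R$ with indices in $\pm B$. If $j,k\in\pm B$ and $l\notin\pm B$, then
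\[
N_{jl}+N_{-l,k}-N_{jk}=\tfrac12(|s_j-s_l|+|s_l-s_k|-|s_j-s_k|)\ge3.
\]
Hence $\gamma\mapsto\gamma_B\bmod8R_B$ is multiplicative, and
\[
H=\{\gamma\in\tilde K\mid\gamma\text{ acts trivially on }U,\ \gamma_B\in1+8R_B\text{ for all }B\}
\]
is an open normal subgroup. It contains the root groups joining different intervals, so $\tilde K=\tilde K'H$ by Lemma \ref{gen}. It remains to show that $\lambda$ is trivial on $\tilde K'\cap H$.

By Lemma \ref{gen}, $K'\cap(1+8R)$ is generated by groups $u_{jk}(8\fp^{N_{jk}})$ and by elements $t\in(1+8\Z_2)^g$. Each such $t$ is a square, and we take its lift acting by $\phi(x)\mapsto\phi(tx)$ for all additive characters. Let $H_0\subset\tilde K'$ be generated by the lifted generators. All the numbers $d_{jk}$ occurring for $U$, or for the eigenvectors defining $\lambda$, are at least $-3$. Therefore $H_0$ acts trivially on $U$ and $\lambda(H_0)=1$. An element of $\tilde K'\cap H$ has the form $\pm h_0$ with $h_0\in H_0$. Its action on $U$ shows that the sign is $+$, and the proof is complete.
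\end{proof}

\section{Multiplier systems for $\Sp(L)$}\label{system}
From here on $F$ is totally real again. Let $\Gamma=\Gamma(\fn)$, and let $K_f=\prod_{v<\infty}K_v$ be the product of the corresponding local groups, so that $\Gamma=G(F)\cap K_f$.

The metaplectic cover of $G(\A)$ splits canonically over $G(F)$, and the pairs $(\gamma,J)$ are elements of its archimedean part. So there is a unique homomorphism $\iota_f:\widetilde{G(F)}\to\widetilde{G(\A_f)}$ such that $\gamma\,\iota_f(\gamma)$ lies in the image of the splitting. By strong approximation, $\iota_f(\tilde\Gamma)$ is dense in $\tilde K_f$. A continuous genuine character $\lambda$ of $\tilde K_f$ gives a multiplier system $\bv_\lambda=\lambda\circ\iota_f$, which determines $\lambda$. We say that $\bv_\lambda$ is \emph{of congruence type}.

The next lemma and its proof extend \cite[Propositions 2 and 3]{No}.

\begin{lem}\label{cong}
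If $ng>1$ or $\Gamma=\Sp(L)$, then every character $\bv$ of $\tilde\Gamma$ with $\bv(1,-1)=-1$ is of congruence type.
\end{lem}

\begin{proof}
If $n=g=1$, then $\Sp(L)$ is conjugate to $\SL_2(\Z)$ under $\GL_2^+(\Q)$, and the assertion is \cite[Proposition 3]{No}.

Let $ng>1$. Choose an open subgroup $K_0\subset K_f$ over which the cover splits, and a genuine character $\lambda_0$ of $\tilde K_0$. Then $\bv/\bv_{\lambda_0}$ is a character of $G(F)\cap K_0$. This group has finite abelianization, and all its subgroups of finite index are congruence subgroups (\cite{Se} for $g=1$, and \cite{Ka,BMS} for $g\ge2$). So $\bv$ is trivial on the inverse image under $\iota_f$ of an open normal subgroup of $\tilde K_f$. By density it extends to $\tilde K_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{cong}, a multiplier system gives a genuine character of each $\tilde K_v$. Conversely, suppose that each $\tilde K_v$ has one. For almost all $v$ we may take the character which is trivial on the canonical splitting of $\Sp_{2g}(\fo_v)$. The product is then a genuine character of $\tilde K_f$. Now apply Proposition \ref{char}.
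\end{proof}

\section{Theta bases and the existence condition}\label{main}
Let $\psi$ be the character of $\A/F$ whose real components are $e(x)$. The order of $\psi_{\beta,v}$ is $\ord_v(\beta\fd)$. Let $\mathcal M_w$ be the space of holomorphic forms of weight $w$ which are fixed by the inverse image under $\iota_f$ of some open subgroup. It is stable under $\widetilde{G(F)}$, and it contains every $M_w(\Gamma,\bv)$ by Lemma \ref{cong}. The theta transformation formula \cite{We} reads
\begin{equation}\label{trans}
\theta_{\beta,\phi}|\gamma=\theta_{\beta,\,\omega_{\psi_\beta}(\iota_f(\gamma))^{-1}\phi}\qquad(\gamma\in\widetilde{G(F)}).
\end{equation}

Let $S^w\subset S(\A_f^g)$ be the invariant subspace defined by $\phi(-x)=(-1)^{|S_\infty|}\phi(x)$. Functions of the opposite parity give the zero series. For $\phi\in S^w$ and $x\ne0$, the Fourier coefficient of $\theta_{\beta,\phi}$ at $\beta x\,\tp x$ is $2\phi(x)x^w$. This matrix determines the square class of $\beta$. Hence
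\begin{equation}\label{inj}
\bigoplus_{\beta\in F_+^\times/F^{\times2}}S^w\longrightarrow\mathcal M_w,\qquad
(\phi_\beta)\longmapsto\sum_\beta\theta_{\beta,\phi_\beta}
\end{equation}
is injective.

The next statement belongs to the theory of singular forms \cite{Fr,Ho,Li}. We include a direct proof covering all our fields and weights.

\begin{prop}\label{sing}
If $g\ge2$, the map \eqref{inj} is bijective.
\end{prop}

\begin{proof}
Let $f=\sum_Ta(T)e(\operatorname{tr}TZ)\in\mathcal M_w$. By the Koecher principle, $T$ runs over totally positive semidefinite matrices in a lattice.

\emph{Step 1: $a(T)=0$ if $T$ has rank at least 2.} Write $Z=\left(\begin{smallmatrix}\tau&z\\\tp z&\tau'\end{smallmatrix}\right)$ with $\tau\in\fh_{g-1}^n$. Let $f^0$ and $a^0(T)$ be the components of index $(g,\dots,g)$. If $\gamma$ fixes $\be_g$, the last row of $CZ+D$ is $(0,\dots,0,1)$. So $f^0$ transforms under such elements as a scalar form of weight $1/2$. For $t\in F_+^\times$, the coefficient $f_t(\tau,z)$ of $e(t\tau')$ in $f^0$ is therefore a Jacobi form of weight $1/2$ and index $t$. Its theta decomposition, for a suitable lattice $\Lambda\subset F^{g-1}$, is a finite sum
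\[
f_t=\sum_{\mu\in F^{g-1}/\Lambda}h_\mu(\tau)\sum_{y\in\mu+\Lambda}e\big(t(\tau[y]+2\,\tp yz)\big),
\]
where
\[
h_\mu(\tau)=\sum_{T'\ge0}a^0\begin{pmatrix}T'+t\mu\,\tp\mu&t\mu\\t\,\tp\mu&t\end{pmatrix}e(\operatorname{tr}T'\tau).
\]
The theta series here are linearly independent as functions of $z$, and they have weight $1/2$ on a congruence subgroup. So each $h_\mu$ has weight 0 on a congruence subgroup of $\Sp_{2g-2}(F)$. It is holomorphic at the cusps, because $h_\mu\circ\gamma$ is a linear combination of the corresponding functions for $f|\gamma$. Hence $h_\mu$ is constant. This shows that $a^0(T)=0$ if $T_{gg}\ne0$ and $T$ has rank at least 2.

Apply this to $f|\mathrm{diag}(A,\tp A^{-1})$ for $A\in\GL_g(F)$ with last column $u$. We find that for $T$ of rank at least 2, the vector $a(T)$ pairs to zero with $u^w$ whenever $T[u]\ne0$. Such $u$ are dense in $(\R^g)^n$, so $a(T)=0$.

\emph{Step 2: the terms of rank 1.} Let $T=\beta x\,\tp x\ne0$. For $u$ in a small lattice in $\{u\in F^g\mid\tp ux=0\}$, invariance under $A=1+u\,\tp x$ shows that $\bigotimes_{\nu\in S_\infty}(1+x_\nu\,\tp u_\nu)$ fixes $a(T)$. This is a polynomial identity, so the $u_\nu$ may be varied independently. It follows that $a(T)\in\C x^w$. Hence
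\[
f=a(0)+\sum_\beta\sum_{x\ne0}c_\beta(x)\,x^we(\beta Z[x]),\qquad c_\beta(-x)=(-1)^{|S_\infty|}c_\beta(x),
\]
with unique functions $c_\beta$ on $F^g\setminus\{0\}$.

\emph{Step 3: periodicity.} Fix $\beta$ and $s\in F^\times$. Up to a nonzero constant,
\[
f_{\beta s^2}=\sum_{x'\in F^{g-1}}c_\beta(x',s)\,e\big(\beta(\tau[x']+2s\,\tp x'z)\big).
\]
By Step 1, $c_\beta(\cdot,s)$ is the restriction of an element of $S(\A_f^{g-1})$. Let $f'$ be the transform of $f$ by the element $\tau\mapsto-\tau^{-1}$ of $\Sp_{2g-2}(F)$, with coefficients $c'_\beta$. By Poisson summation, $c'_\beta(\cdot,s)$ is a nonzero multiple of the Fourier transform of $c_\beta(\cdot,s)$ for the kernel $\psi(\pm2\beta\,\tp x'y')$.

Choose a positive integer $N$ such that $NT$ is integral for all $T$ occurring in $f$ or in $f'$. We require the same for the forms $f'$ obtained by letting another coordinate play the role of the last one. Both $c_\beta(\cdot,s)$ and $c'_\beta(\cdot,s)$ are then supported in $\fa^{g-1}$, where $\fa$ is the fractional ideal $\{y\mid N\beta y^2\in\fo\}$. So $c_\beta(\cdot,s)$ is periodic modulo $\fa'^{\,g-1}$, where $\fa'=(2\beta\fd\fa)^{-1}$ does not depend on $s$. The same holds for the other coordinates:
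\begin{equation}\label{per}
c_\beta(x+y)=c_\beta(x)\quad\text{if }y\in\fa'^{\,g}\text{ and, for some }i,\ x_i\ne0\text{ and }y_i=0.
\end{equation}
By \eqref{per} we can move any nonzero vector to one with no zero coordinate. As $g\ge2$, two vectors of this kind which are congruent modulo $\fa'^{\,g}$ can be joined by changing one coordinate at a time. Thus $c_\beta$ is periodic modulo $\fa'^{\,g}$ on $F^g\setminus\{0\}$. It is supported in $\fa^g$, so it extends to some $\phi_\beta\in S^w$.

If $c_\beta\ne0$, then $\fa'\subset\fa$. For $v\nmid2N\fd$ this gives $\ord_v(\beta\fa^2)\le0$. Since $\ord_v(\beta\fa^2)\in\{0,1\}$, the order of $\beta$ at $v$ is even. Only finitely many square classes have this property. Now $f-\sum_\beta\theta_{\beta,\phi_\beta}$ is a constant in $\mathcal M_w$. It is fixed by an element with $\det C\ne0$, and letting $Z$ tend to infinity shows that it is zero.
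\end{proof}

For $g=1$ we use Waldspurger's theory \cite{Wa1,Wa2}; see also \cite{Ga,GL}. Let $\xi_a$ be the quadratic character attached to $a$.
\begin{itemize}
\item[(W1)] Each infinite-dimensional irreducible unitary representation $\pi$ of $\PGL_2(F_v)$ has a packet $A_\psi(\pi)$ of one or two irreducible genuine representations. The packets are disjoint and contain no even Weil representation. Conjugation by an element of $\GL_2(F_v)$ of determinant $a$ takes $A_\psi(\pi)$ to $A_{\psi_a}(\pi)=A_\psi(\pi\otimes\xi_a)$.
\item[(W2)] The odd Weil representation $\omega_\psi^-$ lies in the packet of the Steinberg representation $\mathrm{St}$ if $v<\infty$, and in that of the discrete series of weight 2 if $v$ is real. Let $v\nmid2$ be finite and let $\psi_v$ have order 0. Then $A_\psi(\pi)$ has a member with a nonzero $\SL_2(\fo_v)$-fixed vector if and only if $\pi$ is unramified. The member is then unique, and so is the vector up to a constant.
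\item[(W3)] The genuine discrete spectrum is the orthogonal sum of two parts. The first is the sum of the irreducible spaces of theta functions coming from the $\omega_{\psi_\beta}$, $\beta\in F^\times/F^{\times2}$. The second is the multiplicity-free sum, over cuspidal representations $\pi$ of $\PGL_2(\A)$, of those $\bigotimes_v\rho_v$ with $\rho_v\in A_\psi(\pi_v)$ on which $-1\in\SL_2(F)$ acts trivially.
\end{itemize}
The last condition is equivalent to the usual condition on root numbers, by the formula for central characters in \cite[Theorem 1.4]{GS}.

\begin{lem}\label{one}
If $g=1$ and some $w_\nu$ equals $1/2$, the map \eqref{inj} is bijective.
\end{lem}

\begin{proof}
Let $f\in\mathcal M_w$. If $w$ is not parallel, invariance under a subgroup of finite index of the units shows that all constant terms vanish. If $w=(1/2,\dots,1/2)$, then $|f|^2\prod_\nu y_\nu^{1/2-2}$ is integrable near each cusp. In both cases $f$ is square integrable and lies in the discrete spectrum.

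Spaces of forms of fixed level are finite-dimensional, so $f$ has nonzero projection to only finitely many of the summands in (W3). Where $w_\nu=1/2$, each of these has the lowest weight module of weight $1/2$ as its component, and that is an even Weil representation. By (W1) they all belong to the first part. There a lowest weight vector of weight $w$ requires $\beta\in F_+^\times$ and has archimedean component $x^we(\sqrt{-1}\beta x^2)$. It is therefore some $\theta_{\beta,\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\bv=\bv_\lambda$ by Lemma \ref{cong}. By \eqref{trans} and the injectivity of \eqref{inj}, the space $\Theta_w(\Gamma,\bv)$ is the direct sum over $\beta$ of the $\lambda^{-1}$-eigenspaces of $\tilde K_f$ in $(\omega_{\psi_\beta},S^w)$.

The eigenspace in $S(\A_f^g)$ is the restricted tensor product of the local eigenspaces, almost all of which are $\C\ch\fo_v^g$. By Proposition \ref{basis}, every product $\prod_v\phi_{m_v,\chi_v}$ is an eigenvector, and those with eigencharacter $\lambda^{-1}$ form a basis of this eigenspace. The parity of such a product is $\prod_{v,i}\chi_{v,i}(-1)$. This proves (1). Part (2) follows from Proposition \ref{sing} and Lemma \ref{one}.
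\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\beta\in F_+^\times$, put $J_v=\{i\mid\ord_v(\beta\fd\fb_i)\text{ is odd}\}$ and $S=\{v\in T_3\mid1\in J_v\}$. Then $J_v=J_v(S)$ for $v\in T_3$. By Proposition \ref{para}, eigenvectors exist at all places outside $T_3$ exactly when the first two conditions of the theorem hold and
\begin{equation}\label{class}
(2\beta)\fd\fb_1\fp_S\ \text{ is the square of a fractional ideal.}
\end{equation}
At the places in $T_3$ they exist exactly when (b) holds. Their product is unique up to a constant, and it lies in $S^w$ exactly when (c) holds. For given $S$, condition \eqref{class} has a solution $\beta\in F_+^\times$ exactly when (a) holds. This proves the criterion.

The solutions of \eqref{class} modulo squares form a coset of
\[
V=\{a\in F_+^\times\mid(a)\text{ is the square of an ideal}\}/F^{\times2}.
\]
We count as in \cite[Proposition 5]{No}. The group $V$ maps onto the kernel of the squaring map $\Cl\to\Cl^+$, which has order $|\Cl|/|\Cl^{+2}|$. The kernel of this surjection is the group of totally positive units modulo squares of units, of order $|\Cl^+|/|\Cl|$. So $|V|=|\Cl^+/\Cl^{+2}|$, which gives the total dimension.

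By Proposition \ref{para} (3), two classes $\beta$ and $a\beta$ give the same multiplier system exactly when $a\in V$ and $a$ is a square at every $v\in\Sigma(S)$. In particular they have the same $S$. Since $S_2\subset\Sigma(S)$, these conditions say that $F(\sqrt a)/F$ is unramified at all finite and infinite places and split at $\Sigma(S)$. By class field theory there are $h_{\Sigma(S)}$ such square classes.
\end{proof}

It remains to treat $\Gamma=\Sp(L)$ with $g=1$ and $w=(3/2,\dots,3/2)$. Let $\bv=\bv_\lambda$. An element $\gamma\in\tilde\Gamma$ above $-1$ acts on all functions by one scalar. If this scalar is not $\bv(\gamma)$, then $M_w(\Gamma,\bv)=0$, so we assume that it is. By (N1), choose $\beta_v\in F_v^\times$ such that $\lambda_v^{-1}$ is an eigencharacter in $\omega_{\psi_{\beta_v}}$. Let $\Sigma$ be the set of $v<\infty$ where $\ord_v(\beta_v\fd\fb_1)$ is odd, so that $S_2\subset\Sigma\subset S_2\cup T_3$. The following is an analogue of Yang's correspondence \cite{Ya} for $\SL_2(\Z)$.

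\begin{prop}\label{shim}
The codimension of $\Theta_w(\Gamma,\bv)$ in $M_w(\Gamma,\bv)$ is the number of cuspidal representations $\pi$ of $\PGL_2(\A)$ of parallel weight 2 such that $\pi_v\otimes\xi_{\beta_v}$ is $\mathrm{St}$ for $v\in\Sigma$ and is unramified for all other finite $v$.
\end{prop}

\begin{proof}
By (N2) at a place above 2, every element of $M_w(\Gamma,\bv)$ is a cusp form. The first part in (W3) contributes $\Theta_w(\Gamma,\bv)$, as in the proof of Lemma \ref{one}.

A summand $\bigotimes_v\rho_v$ of the second part contributes if and only if its real components have lowest weight $3/2$ and each finite component contains $\lambda_v^{-1}$. For $v\in\Sigma$ this means $\rho_v=\omega^-_{\psi_{\beta_v}}$, by (N2). For finite $v\notin\Sigma$, conjugation by $\GL_2(F_v)$ reduces us to the unramified case of (W2). By (W1) and (W2), the packets of $\pi$ contain such components exactly when $\pi$ is as stated. The components are then unique, and so are the local vectors up to constants. Finally $-1\in\SL_2(F)$ acts trivially, by our assumption on $\bv$. So each such $\pi$ contributes one dimension.
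\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here we can take all $\beta_v$ equal to one $\beta\in F_+^\times$, and then $\Sigma=\Sigma(S)$. By (c), $|\Sigma|+n$ is even, so the quaternion algebra $\mathcal B$ of the theorem exists. After twisting by $\xi_\beta$, Proposition \ref{shim} counts the $\pi$ of parallel weight 2 which are $\mathrm{St}$ on $\Sigma$ and unramified at the other finite places.

Consider the irreducible automorphic representations of $\mathcal B_\A^\times/\A^\times$ which are trivial at $\Sigma$ and at infinity and unramified elsewhere. Each has exactly one line fixed by the adelic normalizer of a maximal order, so there are $t_\Sigma$ of them. The one-dimensional ones are the characters of $\Cl^+/\Cl^{+2}\langle\fp_v:v\in\Sigma\rangle$ composed with the reduced norm. By the Jacquet--Langlands correspondence \cite{JL}, the others correspond bijectively to our $\pi$. The codimension is thus $t_\Sigma-h_\Sigma^+$, and Theorem \ref{T3} gives the formula.
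\end{proof}

\section{The case $F=\Q$ and real quadratic fields}\label{ex}
Let $F=\Q$ and $\fb_i=b_i\Z$, with positive integers $1=b_1\mid b_2\mid\dots\mid b_g$. A theta function can exist only if each $b_{i+1}/b_i$ has the form $4r^2$ or $12r^2$ with $r\in\Z$. Assume this. There are two candidates,
\[
(\beta,J)=(1/8,\ \{i\mid\ord_3b_i\text{ odd}\}),\qquad(1/24,\ \{i\mid\ord_3b_i\text{ even}\}).
\]
A candidate occurs exactly when the $\ord_3b_i$ $(i\in J)$ are distinct. Its weight is $w=1/2$ if $g+|J|$ is even, and $w=3/2$ otherwise. Define $a_i>0$ by $\beta a_i^2=b_i/24$ for $i\in J$ and $\beta a_i^2=b_i/8$ for $i\notin J$. The form is
\[
\sum_{x\in\Z^g}\ \prod_{i\in J}\chi_{12}(x_i)\prod_{i\notin J}\chi_4(x_i)\ y^w\,e(\beta Z[y]),\qquad y=(a_ix_i)_i.
\]
For $g=1$ we obtain $2\eta^3$ and $2\eta$.

For $g=2$, put $t=b_2$. The paramodular group of level $t$ has a multiplier system of half-integral weight exactly when $4\mid t$. It has a nonzero form of weight $1/2$ exactly when $t=4r^2$. Over all multiplier systems and up to constants, there is one such form if $3\nmid r$ and there are two if $3\mid r$. They are rescalings of the series \eqref{GN}. Vector-valued forms with $w=3/2$ exist exactly when $t=12r^2$, and then there are two. Level 8 has multiplier systems but no form of either weight.

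For $g=3$, the group of type $(1,4,16)$ has no nonzero form of weight $1/2$. The group of type $(1,4,48)$ has exactly one up to a constant, namely
\[
\sum_{x\in\Z^3}\chi_4(x_1x_2)\chi_{12}(x_3)\,e\big(\tfrac18Z[\tp(x_1,2x_2,4x_3)]\big).
\]

The function $\ch\fo-q\ch\fp$ of Definition \ref{adm} does not occur for paramodular groups, but it is needed for other levels. For $\Gamma_0(2)\subset\SL_2(\Z)$ and $\beta=1$, the pair $((m_1,m_{-1}),\chi)=((0,-2),1)$ is admissible at 2. Up to sign it gives $\sum_x(-1)^xe(x^2z)=\eta(z)^2/\eta(2z)$.

Finally let $F=\Q(\sqrt D)$ with $D\equiv17\bmod24$ positive and square-free. Then 2 splits and $T_3=\emptyset$. In any degree, $\Sp(L)$ has a nonzero modular form of weight $(1/2,1/2)$ if and only if each $\ft_i$ is 4 times the square of an integral ideal and $\fd\fb_1$ is a square in $\Cl^+$. For $\fb_1=\fd^{-1}$ the last condition always holds. For $\fb_1=\fo$ it holds exactly when all primes dividing $D$ are $1\bmod4$, by \cite[Proposition 6]{No}.

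\end{document}
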